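\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qn}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\CFI}{\widehat{CFI}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\stab}{\mathbin{\sharp}(S^2\times S^2)}
\newcommand{\cs}{\mathbin{\sharp}}
\newcommand{\bs}{\mathbin{\natural}}

\begin{document}

\title{A parity proof that one stabilization is not enough for corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kang proved that there is a cork which survives a connected sum with $S^2\times S^2$. We give a short proof, in which the boundary diffeomorphism is moreover an involution. It uses no bordered Floer homology and never computes the conjugation action. The one calculation is that of the homology of a hexagon in the knot Floer complex of $T_{4,5}\cs T_{4,5}\cs T_{4,5}$.
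\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Wall \cite{Wal}, homeomorphic closed simply-connected smooth 4-manifolds become diffeomorphic after enough \emph{stabilizations}, that is, connected sums with $S^2\times S^2$. Gompf \cite{Gom} extended this to compact orientable manifolds with boundary. Neither theorem says how many stabilizations are needed. Kang \cite{Kan} showed that for corks one can be too few. Following his convention, we take a \emph{cork} $(Y,W,f)$ to consist of
\begin{itemize}
\item a homology 3-sphere $Y$,
\item a compact contractible smooth 4-manifold $W$ with boundary $Y$,
\item a diffeomorphism $f$ of $Y$ that is not the restriction of a diffeomorphism of $W$.
\end{itemize}
The purpose of this paper is to give a short proof of Kang's theorem \cite[Theorem 1.1]{Kan}.

\begin{thm}\label{thm:main}
For some cork $(Y,W,f)$, no diffeomorphism of $W\stab$ restricts to $f$ on the boundary. One can take $f$ to be an involution.
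\end{thm}

As in \cite{Kan}, a construction of Akbulut and Ruberman \cite{AR} then removes the reference to the boundary.

\begin{cor}\label{cor:main}
There are compact contractible smooth 4-manifolds which are homeomorphic and have diffeomorphic boundaries, but are not diffeomorphic after one stabilization.
\end{cor}

The obstruction we use is Kang's. Let $\iota$ be the conjugation involution on $\HF(Y)$, and put
\[
\T(Y)=\ker(1+\iota)/\operatorname{Im}(1+\iota).
\]
A contractible manifold bounded by $Y$ defines a class in $\T(Y)$, and this class can be recovered after one stabilization. The difficulty is to find a cork twist that changes it. Kang does so by surgery on deform-spun slice disks built from the $(3,-1)$-cable of $2T_{4,5}\cs -T_{4,9}$. This requires a partial computation of the knot involution of the cable, through involutive bordered Floer homology and results of Guth and Kang \cite{GK}. The further examples in \cite{GK} rest on the same machinery.

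Our argument has three steps, and needs only formal properties of $\iota$.
\begin{enumerate}
\item Each degree in which $\HF$ has odd dimension contributes to $\T$, whatever $\iota$ is. For $K=3T_{4,5}$, this gives $\dim\T(S^3_0(K))\ge4$.
\item The surgery exact triangle then shows that a simply-connected cobordism $X$ from $S^3_{-1}(K)$ to $S^3_{+1}(K)$ induces a map of rank at least $2$ on $\T$.
\item Hence the map induced by the sum of two copies of $X$ changes when the two outgoing summands are exchanged. By the cork theorem, this exchange is realized by a cork twist.
\end{enumerate}

Kang's cork is explicit, whereas ours is extracted from an explicit pair of cobordisms by the cork theorem. This suggests a question.

\begin{qn}
Can the cork of Section~\ref{sec:ansatz}, for $K=3T_{4,5}$, be chosen to have a small Kirby diagram?
\end{qn}

\subsection*{Organization}
Section~\ref{sec:prelim} states the Floer-theoretic results that we quote. Section~\ref{sec:ansatz} associates a candidate cork to any knot, and Section~\ref{sec:obstruction} gives a criterion for it to survive a stabilization. Section~\ref{sec:proof} checks the criterion for $3T_{4,5}$.

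\subsection*{Attribution}
Lemma~\ref{lem:obstruction} is the hat version of \cite[Lemmas 4.1 and 4.2]{Kan}, and the deduction of Corollary~\ref{cor:main} also follows \cite{Kan}; both proofs are included. Kang exchanges two summands of a knot, following Juh\'asz and Zemke \cite{JZ}, where we exchange summands of a 3-manifold. He also uses gradings to constrain the involution, on a summand first shown to be invariant by bordered methods. Our choice of $T_{4,5}$ was prompted by the knot $2T_{4,5}\cs-T_{4,9}$, which he credits to Zemke. The homology of $1+\iota$ appears in work of Dai, Hom, Stoffregen and Truong \cite{DHST}.

\section{Heegaard Floer preliminaries}\label{sec:prelim}

Manifolds are smooth, compact, connected and oriented, and coefficients are in $\F=\F_2$. Closed 3-manifolds carry a basepoint, and cobordisms carry a path joining the basepoints. In a simply-connected cobordism this path is unique up to isotopy.

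\subsection{Cobordism maps and conjugation}
We write $\HF(Y)$ for the sum of the groups $\HF(Y,\s)$ over all $\mathrm{Spin}^c$ structures. A cobordism $X$ from $Y$ to $Y'$ induces a map
\[
F_X=\sum_{\s}F_{X,\s}\colon\HF(Y)\to\HF(Y'),
\]
which is invariant under diffeomorphisms rel boundary and functorial under composition \cite{OS06,JTZ,Zem}. Conjugation defines an involution $\iota$ of $\HF(Y)$. It maps $\HF(Y,\s)$ to $\HF(Y,\bar\s)$, and preserves the grading when $\s=\bar\s$ \cite[Section 2]{HM}. We have $\iota F_{X,\s}=F_{X,\bar\s}\,\iota$ by \cite[Theorem 3.6]{OS06}, so $F_X$ commutes with $\iota$.

For $i=1,2$, let $X_i$ be a cobordism obtained from $Y_i\times I$ by attaching handles away from the basepoint. We write $X_1\bs X_2$ for the result of attaching both sets of handles to $(Y_1\cs Y_2)\times I$. We also need the diffeomorphism $\sigma$ of $Y\cs Y$ that exchanges the summands. To define it, rotate $S^3$ by $\pi$ about an axis through the basepoint, and sum a copy of $Y$ to $S^3$ at each of two points exchanged by the rotation.

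\begin{thm}[{K\"unneth formula; \cite[Section 6]{OS04b}, \cite[Theorem 1.1]{HMZ}, \cite{Zem}}]\label{thm:kunneth}
For homology spheres $Y_1,Y_2$ there is an identification $\HF(Y_1\cs Y_2)=\HF(Y_1)\otimes\HF(Y_2)$, under which
\[
\iota=\iota\otimes\iota,\qquad F_{X_1\bs X_2}=F_{X_1}\otimes F_{X_2},\qquad \sigma_*(u\otimes v)=v\otimes u.
\]
\end{thm}

In the hat flavor these formulas can be read off from the connected sum of Heegaard diagrams at their basepoints. A holomorphic polygon that misses the basepoint cannot cross the neck, so all counts split, and $\sigma$ exchanges the two halves of the diagram.

\subsection{Surgery on knots}
Let $K\subset S^3$ be a knot and $n$ an integer. Attaching a $(-1)$-framed 2-handle along a meridian of $K$ gives a cobordism $X_n(K)$ from $S^3_n(K)$ to $S^3_{n+1}(K)$. Its map fits into the surgery exact sequence (\cite[Section 9]{OS04b}, \cite[Section 3]{OS03})
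\begin{equation}\label{eq:triangle}
\cdots\to\HF(S^3)\to\HF(S^3_n(K))\xrightarrow{F_{X_n(K)}}\HF(S^3_{n+1}(K))\to\HF(S^3)\to\cdots,
\end{equation}
which is periodic of period three, with $\HF(S^3)=\F$.

The knot Floer complex $CFK_{\mathcal R}(K)$ is a finitely generated free complex over $\mathcal R=\F[U,V]/(UV)$. It has an Alexander grading $A$ and a Maslov grading $\mathrm{gr}$, and we put $\delta=\mathrm{gr}-A$. The variables have gradings $A(U)=-1$, $A(V)=1$ and $\delta(U)=\delta(V)=-1$. Connected sum of knots corresponds to tensor product over $\mathcal R$ \cite[Section 7]{OS04a}.

Let $\hat A_0(K)$ be the subcomplex in Alexander grading $0$, graded by $\mathrm{gr}=\delta$. This is the complex $C\{\max(i,j)=0\}$ of \cite{OS08}. It has one $\F$-basis element for each generator $x$ of $CFK_{\mathcal R}(K)$, namely $U^{A(x)}x$ if $A(x)\ge0$ and $V^{-A(x)}x$ otherwise. The degree of this element is
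\begin{equation}\label{eq:degree}
\delta(x)-|A(x)|.
\end{equation}

Let $\s_0$ be the self-conjugate $\mathrm{Spin}^c$ structure on $S^3_0(K)$. By the zero-surgery formula (\cite[Section 4]{OS08}; see also \cite[Section 7]{OS03} for gradings), $\HF(S^3_0(K),\s_0)$ is, up to an overall shift, the homology of the cone of a degree-preserving map $\hat v+\hat h\colon\hat A_0(K)\to\CF(S^3)\simeq\F_{(0)}$. Here the subscript denotes the degree. If $\hat A_0(K)$ is supported in negative degrees, this map is zero, and so, up to an overall shift,
\begin{equation}\label{eq:zero}
\HF(S^3_0(K),\s_0)\cong H_*(\hat A_0(K))\oplus\F_{(-1)}.
\end{equation}

\subsection{Involutive cobordism maps}
The involutive complex \cite{HM} of a homology sphere $Y$ is
\[
\CFI(Y)=\CF(Y)\otimes\F[Q]/(Q^2),\qquad \partial_I=\partial+Q(1+\iota),
\]
where $\iota$ now denotes a chain map inducing conjugation. In particular $\CFI(S^3)=\F[Q]/(Q^2)$. The following theorem is due to Hendricks, Hom, Stoffregen and Zemke. They work over $\F[U,Q]/(Q^2)$, and we have set $U=0$.

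\begin{thm}[{\cite{HHSZ}; see Theorems 1.3 and 13.1 there}]\label{thm:HHSZ}
A cobordism $X$ between homology spheres, with a self-conjugate $\mathrm{Spin}^c$ structure $\s$ and a framing of its path, induces an $\F[Q]/(Q^2)$-linear chain map $F^I_{X,\s}$ of involutive complexes. Up to homotopy, this map is invariant under diffeomorphisms rel boundary and is functorial. Its reduction modulo $Q$ induces $F_{X,\s}$. For twice-punctured $S^2\times S^2$, with either framing, it is multiplication by $Q$.
\end{thm}

\subsection{Tate cohomology}
Let $E$ be a finite-dimensional $\F$-vector space with an involution $\iota$. Then $(1+\iota)^2=0$, and we write $\T(E)$ for the homology of $E$ with respect to the differential $1+\iota$. This is the Tate cohomology of $\mathbb Z/2$ with coefficients in $E$.

\begin{lem}\label{lem:tate}
Let $E$ and $E'$ be two such spaces.
\begin{enumerate}
\item $\dim\T(E)\equiv\dim E\pmod 2$.
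\item The map $[u]\otimes[v]\mapsto[u\otimes v]$ is an isomorphism $\T(E)\otimes\T(E')\to\T(E\otimes E')$.
\item If $\phi\colon E\to E'$ is equivariant and $\dim\ker\phi+\dim\operatorname{coker}\phi=1$, then the kernel and the cokernel of $\T(\phi)$ have dimension at most $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $\dim\T(E)=\dim E-2\operatorname{rank}(1+\iota)$. For (2), the Jordan form of $\iota$ splits $E$ and $E'$ into trivial modules $\F$ and free modules $\F[\mathbb Z/2]$. The claim is clear for two trivial modules. If one factor is free, then so is the tensor product, and both sides vanish. In (3), $\phi$ belongs to a short exact sequence $0\to\F\to E\to E'\to0$ or $0\to E\to E'\to\F\to0$, and the claim follows from the long exact sequence in homology.
\end{proof}

We write $\T(Y)=\T(\HF(Y))$, and $\T(X)\colon\T(Y)\to\T(Y')$ for the map induced by $F_X$. By Lemma~\ref{lem:tate}(2), we have $\T(Y_1\cs Y_2)=\T(Y_1)\otimes\T(Y_2)$ for homology spheres, and the last two formulas of Theorem~\ref{thm:kunneth} hold for $\T$ as well.

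\section{An ansatz for the cork}\label{sec:ansatz}

Given a contractible 4-manifold $W$ and a diffeomorphism $f$ of $Y=\partial W$, let $W_f$ denote $W$ with its boundary identified with $Y$ through $f$. If $W$ lies in the interior of a 4-manifold $P$, let $P_{W,f}$ be the result of replacing $W$ by $W_f$. We use the cork theorem of Curtis--Freedman--Hsiang--Stong \cite{CFHS} and Matveyev \cite{Mat}, in the following case of the relative form given by Melvin and Schwartz.

\begin{thm}[{\cite[Theorem 1.16]{MS}}]\label{thm:cork}
Let $P$ be a simply-connected 4-manifold bounded by a homology sphere, and let $g$ be an orientation-preserving diffeomorphism of $\partial P$. Then there are a contractible 4-manifold $W\subset\operatorname{int}P$ and an orientation-preserving involution $f$ of $\partial W$ such that $g$ extends to a diffeomorphism $P_{W,f}\to P$.
\end{thm}

Fix a knot $K\subset S^3$, and consider the homology spheres $M=S^3_{-1}(K)$ and $M'=S^3_{+1}(K)$. Define cobordisms
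\[
X=X_{-1}(K)\cup X_0(K)\colon M\to M',\qquad Z=X\bs X\colon M\cs M\to M'\cs M'.
\]
Both consist of 2-handles. The first handle of $X$ is attached along a meridian of $K$, which normally generates $\pi_1(M)$. Hence $X$ and $Z$ are simply-connected.

Let $Z_\sigma$ be the cobordism obtained from $Z$ by changing the identification of its outgoing end by the exchange $\sigma$ of $M'\cs M'$. After an isotopy, $\sigma$ is the identity near the basepoint. Let $P$ be the complement in $Z$ of an open tubular neighborhood of the path joining the basepoints. It is simply-connected, and its boundary is the homology sphere $-(M\cs M)\cs(M'\cs M')$. Apply Theorem~\ref{thm:cork} to $P$ and $g=\mathrm{id}\cs\sigma$, and then put the tubular neighborhood back. We obtain a contractible $W\subset\operatorname{int}Z$ and an involution $f$ of $Y=\partial W$ such that
\begin{equation}\label{eq:twist}
Z_{W,f}\cong Z_\sigma\quad\text{rel boundary.}
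\end{equation}
We call any such triple $(Y,W,f)$ a \emph{candidate cork} for $K$.

\section{Obstruction from Tate cohomology}\label{sec:obstruction}

We regard a 4-manifold bounded by $Y$ as a cobordism from $S^3$ to $Y$ by removing a ball. For a contractible $W$, put $t_W=\T(W)(1)\in\T(Y)$.

\begin{lem}\label{lem:obstruction}
Let $W_1$ and $W_2$ be contractible 4-manifolds with boundary $Y$. If $W_1\stab$ is diffeomorphic to $W_2\stab$ rel boundary, then $t_{W_1}=t_{W_2}$.
\end{lem}
\begin{proof}
The four manifolds are simply-connected and spin, so each has a unique self-conjugate $\mathrm{Spin}^c$ structure, which we omit from the notation. Isotope the diffeomorphism so that it matches the removed balls and the paths, and choose framings of the paths that correspond under it.

By Theorem~\ref{thm:HHSZ}, we have $F^I_{W_i}(1)=z_i+Qz_i'$, where $z_i\in\CF(Y)$ is a cycle representing $F_{W_i}(1)$. The cobordism $W_i\stab$ is twice-punctured $S^2\times S^2$ followed by $W_i$. Its map therefore sends $1$ to the homology class of $F^I_{W_i}(Q)=Qz_i$. So $Qz_1$ and $Qz_2$ are homologous, and there are $y,y'\in\CF(Y)$ with
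\[
Q(z_1+z_2)=\partial_I(y+Qy')=\partial y+Q\bigl((1+\iota)y+\partial y'\bigr).
\]
Thus $y$ is a cycle and $[z_1]+[z_2]=(1+\iota)[y]$ in $\HF(Y)$.
\end{proof}

\begin{lem}\label{lem:twist}
Let $(Y,W,f)$ be a candidate cork for $K$. If $f$ extends to a diffeomorphism of $W\stab$, then $\T(Z)=\T(Z_\sigma)$.
\end{lem}
\begin{proof}
The hypothesis says that $W\stab\cong W_f\stab$ rel boundary. Hence $t_W=t_{W_f}$ by Lemma~\ref{lem:obstruction}.

Put $N=M\cs M$. Join a collar $N\times I$ of the incoming end of $Z$ to $W$ by a thickened arc. This decomposes $Z$ as the cobordism $(N\times I)\bs W$ from $N$ to $N\cs Y$, followed by a cobordism $R$ from $N\cs Y$ to $M'\cs M'$. By \eqref{eq:twist}, $Z_\sigma$ is $(N\times I)\bs W_f$ followed by the same $R$. Since $Z$ and $Z_\sigma$ are simply-connected, we may use any path in $R$. For $x\in\T(N)$, the K\"unneth formula gives
\[
\T(Z)(x)=\T(R)(x\otimes t_W)=\T(R)(x\otimes t_{W_f})=\T(Z_\sigma)(x).\qedhere
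\]
\end{proof}

\begin{prop}\label{prop:criterion}
Let $(Y,W,f)$ be a candidate cork for a knot $K$ with $\dim\T(S^3_0(K))\ge4$. Then $f$ does not extend to a diffeomorphism of $W\stab$.
\end{prop}
\begin{proof}
The map $\T(X)$ is the composite
\[
\T(M)\xrightarrow{\T(X_{-1}(K))}\T(S^3_0(K))\xrightarrow{\T(X_0(K))}\T(M').
\]
By \eqref{eq:triangle} and Lemma~\ref{lem:tate}(3), the image of the first map has codimension at most $1$, and the kernel of the second has dimension at most $1$. Hence $\T(X)$ has rank at least $4-1-1=2$.

Choose $u,v\in\T(M)$ whose images $u',v'\in\T(M')$ are linearly independent. By the K\"unneth formula,
\[
\T(Z)(u\otimes v)=u'\otimes v'\ne v'\otimes u'=\T(Z_\sigma)(u\otimes v).
\]
Now apply Lemma~\ref{lem:twist}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

From now on $K=T_{4,5}\cs T_{4,5}\cs T_{4,5}$. The positive torus knot $T_{4,5}$ has a positive lens space surgery, so its knot Floer complex is the staircase determined by its Alexander polynomial \cite{OS05}. That polynomial is
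\[
t^6-t^5+t^2-1+t^{-2}-t^{-5}+t^{-6}.
\]
Thus $CFK_{\mathcal R}(T_{4,5})$ has seven generators $x_a$, with $A(x_a)=a$ and
\[
\begin{array}{c|rrrrrrr}
 & x_6&x_5&x_2&x_0&x_{-2}&x_{-5}&x_{-6}\\ \hline
\mathrm{gr}&0&-1&-2&-5&-6&-11&-12\\
\delta&-6&-6&-4&-5&-4&-6&-6
\end{array}
\]
The generators $x_{\pm2}$ and $x_{\pm6}$ are cycles, and
\[
\partial x_5=Ux_6+V^3x_2,\qquad \partial x_0=U^2x_2+V^2x_{-2},\qquad \partial x_{-5}=U^3x_{-2}+Vx_{-6}.
\]
For $CFK_{\mathcal R}(K)$ we use the third tensor power of this complex, with generators $x_ax_bx_c$.

\begin{lem}\label{lem:hexagon}
The complex $\hat A_0(K)$ is supported in degrees at most $-13$. Its homology is one-dimensional in each of the degrees $-13$ and $-14$.
\end{lem}
\begin{proof}
By \eqref{eq:degree}, a basis element of degree at least $-14$ comes from a generator with $\delta\ge-14$. These generators are listed below, with all signs independent.
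\[
\begin{array}{l|c|c}
a,b,c\text{ up to order}&\delta&|A|=|a+b+c|\\ \hline
\pm2,\ \pm2,\ \pm2&-12&2\text{ or }6\\
\pm2,\ \pm2,\ 0&-13&0\text{ or }4\\
\pm2,\ 0,\ 0&-14&2\\
\pm2,\ \pm2,\text{ and one of }\pm5,\pm6&-14&\text{at least }1
\end{array}
\]
Only the first two rows allow $\delta-|A|\ge-14$. Abbreviating $x_2,x_0,x_{-2}$ to $+,0,-$, we find exactly twelve basis elements of degree at least $-14$:
\begin{itemize}
\item in degree $-13$, the six permutations of $({+}\,0\,{-})$, which we call edges;
\item in degree $-14$, the three permutations of $U^2({+}{+}{-})$ and the three of $V^2({+}{-}{-})$, which we call vertices.
\end{itemize}
The vertices are cycles. By the formula for $\partial x_0$, the boundary of an edge is the sum of the two vertices obtained by replacing its $0$ with $+$ and with $-$. So these twelve elements span the cellular chain complex of a hexagon, whose vertices in cyclic order are
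\[
U^2({+}{+}{-}),\quad V^2({+}{-}{-}),\quad U^2({+}{-}{+}),\quad V^2({-}{-}{+}),\quad U^2({-}{+}{+}),\quad V^2({-}{+}{-}).
\]
Hence the homology of $\hat A_0(K)$ is $H_1(S^1;\F)$ in degree $-13$ and $H_0(S^1;\F)$ in degree $-14$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E=\HF(S^3_0(K),\s_0)$. By Lemma~\ref{lem:hexagon} and \eqref{eq:zero}, $E$ is one-dimensional in three different degrees, namely $-1$, $-13$ and $-14$ before the overall shift. The complex $\hat A_0(K)$ has odd dimension $7^3$, so its homology has odd dimension, and $\dim E$ is even by \eqref{eq:zero}. Hence $E$ has odd dimension in a fourth degree.

The involution $\iota$ preserves each graded piece of $E$, and also the sum of the remaining $\mathrm{Spin}^c$ summands of $\HF(S^3_0(K))$. Applying Lemma~\ref{lem:tate}(1) to the four odd-dimensional pieces gives $\dim\T(S^3_0(K))\ge4$.

Let $(Y,W,f)$ be a candidate cork for $K$. By Proposition~\ref{prop:criterion}, the involution $f$ does not extend over $W\stab$. It does not extend over $W$ either: an extension could be isotoped rel boundary to fix an interior ball pointwise, and would then extend over the connected sum. So $(Y,W,f)$ is a cork.
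\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $(Y,W,f)$ be the cork just constructed. Akbulut and Ruberman \cite[Section 3, proof of Theorem A]{AR} construct a homology cobordism $C$ from $Y$ to a homology sphere $Y'$ with the following properties:
\begin{enumerate}
\item the map $\pi_1(Y)\to\pi_1(C)$ is an isomorphism;
\item every diffeomorphism of $Y'$ extends to a diffeomorphism of $C$ that is the identity on $Y$;
\item there is a cobordism $\bar C$ from $Y'$ to $Y$ with $C\cup_{Y'}\bar C\cong Y\times I$ rel boundary.
\end{enumerate}
The homology balls $W_1=W\cup C$ and $W_2=W_f\cup C$ are simply-connected by (1), hence contractible. Both have boundary $Y'$, so they are homeomorphic by Freedman's theorem \cite{Fre}.

Suppose that $W_1\stab$ and $W_2\stab$ are diffeomorphic, where we form the sums away from $C$. By (2), we can compose with a diffeomorphism supported in $C$ to obtain one that is the identity on $Y'$. Extend it by the identity over $\bar C$. By (3), this gives $W\stab\cong W_f\stab$ rel boundary, contrary to Theorem~\ref{thm:main}.
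\end{proof}

\end{document}
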